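\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{lemme}{Lemma}[section]
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\title{Exact separation for Information-Plus-Noise type matrices\\A short proof by a matrix martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_N=(\sigma \frac{X_N}{\sqrt N}+A_N)(\sigma \frac{X_N}{\sqrt N}+A_N)^*$, where the $n\times N$ matrix $X_N$ has independent standardized complex entries and $A_N$ is deterministic. Capitaine proved that a gap in the support of the deterministic equivalent measure of $M_N$ has as many eigenvalues of $M_N$ on each side as an associated interval has eigenvalues of $A_NA_N^*$. Her proof rests on the theorem of Bai and Silverstein that the gap contains no eigenvalue, and on a detailed study of the support. We give a short proof which needs neither. The noise is cut into small independent pieces $W_k$, and the eigenvalues are counted by following the signature of the martingale $G_{k+1}=G_k-G_kW_kG_k$. The theorem of Bai and Silverstein is obtained at the same time, and two of the original assumptions turn out to be unnecessary.
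\end{abstract}

\section{Introduction}

Let $(X_{ij})_{i,j\geq 1}$ be an array of complex random variables and let $\sigma>0$. For $n=n(N)\leq N$, denote by $X_N$ the upper left $n\times N$ corner of the array, and let $A_N$ be a deterministic matrix of the same size. The associated Information-Plus-Noise type matrix is
\begin{equation}\label{model}
M_N=\Big(\sigma \frac{X_N}{\sqrt N}+A_N\Big)\Big(\sigma \frac{X_N}{\sqrt N}+A_N\Big)^*.
\end{equation}
The eigenvalues of a Hermitian matrix $B$ are written $\lambda_1(B)\geq\lambda_2(B)\geq\cdots$, and its index $\ind(B)$ is the number of those which are negative. Inequalities between Hermitian matrices refer to the positive semidefinite order, and $\Vert\cdot\Vert$ is the operator norm. The Stieltjes transform of a finite measure $\tau$ on $\R$ is $g_\tau(z)=\int (z-t)^{-1}d\tau(t)$. We put $c_N=n/N$ and $\nu_N=\frac1n\sum_{i=1}^n\delta_{\lambda_i(A_NA_N^*)}$.

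For i.i.d.\ standardized entries, when $c_N\to c\in\,]0;1]$ and $\nu_N\to\nu$ weakly, Dozier and Silverstein \cite{DS} identified the limiting spectral distribution of $M_N$. It is a probability measure $\mu_{\sigma,\nu,c}$ on $[0;+\infty[$ whose Stieltjes transform $g$ solves
\begin{equation}\label{eq}
g(z)=\int\frac{d\nu(t)}{(1-\sigma^2cg(z))z-\frac{t}{1-\sigma^2cg(z)}-\sigma^2(1-c)},\qquad z\in\C^+ .
\end{equation}
They also showed that (\ref{eq}) has no other solution with $\Im g(z)<0$ and $\Im (zg(z))\leq0$. Outside the support of $\mu_{\sigma,\nu,c}$, define
$$\omega_{\sigma,\nu,c}(x)=x(1-\sigma^2cg(x))^2-\sigma^2(1-c)(1-\sigma^2cg(x)).$$
We abbreviate
$$\mu=\mu_{\sigma,\nu,c},\qquad \omega=\omega_{\sigma,\nu,c},\qquad \mu_N=\mu_{\sigma,\nu_N,c_N},\qquad \omega_N=\omega_{\sigma,\nu_N,c_N}.$$
The gaps in the support of $\mu_N$ are related to the spectrum of $M_N$ by the following theorem of Bai and Silverstein.

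\begin{theoreme}[\cite{BS12}]\label{noeig}
Consider the following conditions.
\begin{enumerate}
\item The $X_{ij}$ are independent and standardized: $\E X_{ij}=0$, $\E|X_{ij}|^2=1$.
\item For some constants $K,x_0,n_0$ and some random variable $X$ with $\E|X|^4<\infty$,
$$\frac1{n_1n_2}\sum_{i\leq n_1,\,j\leq n_2}\P(|X_{ij}|>x)\leq K\,\P(|X|>x)\qquad (x>x_0,\ n_1,n_2>n_0).$$
\item $\sup_{i,j}\E\big[|X_{ij}|^2\Psi(|X_{ij}|^2)\big]<\infty$ for some positive function $\Psi$ increasing to infinity.
\item $\sup_N\Vert A_N\Vert<\infty$.
\item $c_N\to c\in\,]0;1]$.
\item $\nu_N$ converges weakly to a probability measure $\nu\neq\delta_0$.
\item The interval $[a;b]$ has the two properties below.
\begin{itemize}
\item[(i)] For some $0<\delta<a$ and all large $N$, $]a-\delta;b+\delta[$ does not meet $\supp(\mu_N)$.
\item[(ii)] Let $A_{Nj}$ be $A_N$ without its $j$-th column. For some $0<\tau<\delta$, some $0<\theta<1$ and all large $N$, more than $N-N^\theta$ of the matrices $\frac N{N-1}A_{Nj}A_{Nj}^*$ have no eigenvalue in $\omega_N(]a-\tau;b+\tau[)$.
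\end{itemize}
\end{enumerate}
If they hold, then almost surely $M_N$ has no eigenvalue in $[a;b]$ for all large $N$.
\end{theoreme}

Exact separation is the finer question of how many eigenvalues lie on each side of $[a;b]$. It was settled in \cite{BS99} for sample covariance matrices and in \cite{LV} for the model (\ref{model}) with Gaussian entries. For general entries it is the main result of Capitaine \cite[Theorem 1.2]{C14}. She proved the next statement under conditions 1--7, assuming in addition that $\omega(b)>0$ when $c<1$.

\begin{theoreme}\label{sep}
Suppose that conditions 1--6 and 7(i) hold. Then, for all large $N$, the set $\omega([a;b])=[\omega(a);\omega(b)]$ contains no eigenvalue of $A_NA_N^*$. Setting $\lambda_0=+\infty$ and $\lambda_{n+1}=-\infty$, define $i_N\in\{0,\ldots,n\}$ for these $N$ by
$$\lambda_{i_N+1}(A_NA_N^*)<\omega(a)\quad\mbox{and}\quad\lambda_{i_N}(A_NA_N^*)>\omega(b).$$
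Then
$$\P\big[\lambda_{i_N+1}(M_N)<a\mbox{ and }\lambda_{i_N}(M_N)>b\mbox{ for all large }N\big]=1.$$
\end{theoreme}

The proof in \cite{C14} first describes the support of $\mu_{\sigma,\nu,c}$, building on \cite{DS2}. It then shows that the gap stays open as $\sigma$ decreases to $0$, and applies Theorem \ref{noeig} along this deformation. Capitaine later removed 7(ii) and the restriction on $\omega(b)$ for entries having bounded third moments and independent real and imaginary parts of variance $1/2$, by means of a new version of Theorem \ref{noeig} \cite[Appendix A]{C18}. For correlated noise, the absence of eigenvalues and exact separation are treated in \cite{BHSZ1} and \cite{BHSZ2} respectively. For a large class of Hermitian matrices with all moments finite, exact separation is derived from a local law in \cite{AEKS}, and very general results on the absence of eigenvalues are proved in \cite{BvH}.

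The purpose of this paper is to prove Theorem \ref{sep} directly, with no prior information on the spectrum of $M_N$. Theorem \ref{noeig} is not used, and it follows as a corollary. Let us describe the idea. For an $n\times N$ matrix $B$, put
$$\D(B)=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},$$
and let $W=\D(\sigma X_N/\sqrt N)$. For $s>0$, the number of eigenvalues of $M_N$ above $s^2$ is the index of $sI+\D(A_N)+W$. When $s^2$ lies in the gap, equation (\ref{eq}) says that $sI+\D(A_N)\approx G^{-1}+\E(WGW)$ for an explicit Hermitian matrix $G$ of index $i_N$. We split $W$ into independent pieces $W_k$ of small norm and set
$$G_0=G,\qquad G_{k+1}=G_k-G_kW_kG_k .$$
This is a martingale, and its index cannot change while $\Vert G_kW_k\Vert<1$. Its inverse collects the noise, since $G_{k+1}^{-1}\approx G_k^{-1}+W_k+W_kG_kW_k$. Hence the last inverse has index $i_N$ and is close to $G^{-1}+W+\E(WGW)$, which is what we want.

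Apart from textbook facts, we use only three results: existence and uniqueness for (\ref{eq}), Freedman's inequality, and the bound on the norm of the pure noise matrix $X_N$. The last one, which is also used in \cite{C14}, serves only to truncate the entries.

Several ingredients have antecedents. Writing (\ref{eq}) as a matrix Dyson equation is standard, see for instance \cite{AEKS}. The recursion is a discrete form, at a real spectral parameter, of the random characteristics along which a resolvent is essentially a martingale; see von Soosten and Warzel \cite{vSW}, and \cite{HX} for the confinement of Dyson Brownian motion to a support with several components. A discrete martingale interpolation between a resolvent and its deterministic equivalent appears in \cite{CM}. Adding small pieces one at a time while watching a trace of the resolvent is the principle of the barrier method \cite{BSS}, which was applied to extreme eigenvalues in \cite{SV,CT,WLZ}. The trace inequality (\ref{trace}) comes from the usual proof of the matrix Khintchine inequality \cite{T16}.

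Section \ref{det} constructs the matrix $G$. In Section \ref{exact} we study the martingale and prove Theorem \ref{sep}. Conditions 1--6 and 7(i) are assumed from now on.

\section{The deterministic equation outside the support}\label{det}

In subsection \ref{lin} we put (\ref{eq}) in matrix form for a fixed $N$, large enough for 7(i) to apply. In subsection \ref{mono} we let $N$ tend to infinity.

\subsection{A matrix form of the equation}\label{lin}

Let $\I=\,]\sqrt{a-\delta};\sqrt{b+\delta}[$ and $U=\{z:\Re z>0,\ \Im z>0\}$. The function
$$m(z)=zg_{\mu_N}(z^2)=\frac12\int\Big(\frac1{z-\sqrt t}+\frac1{z+\sqrt t}\Big)d\mu_N(t)$$
is the Stieltjes transform of a probability measure which does not charge $\I$. Set
$$\beta(z)=z-\sigma^2c_Nm(z),\quad \alpha(z)=\beta(z)-\frac{\sigma^2(1-c_N)}z,\quad
H(z)=\begin{pmatrix}\alpha(z)I_n&A_N\\A_N^*&\beta(z)I_N\end{pmatrix}.$$
Then $\alpha(s)\beta(s)=\omega_N(s^2)$ for $s\in\I$, and equation (\ref{eq}) for $\mu_N$, at the point $z^2$, reads
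\begin{equation}\label{eqm}
m(z)=\int\frac{d\nu_N(t)}{\alpha(z)-t/\beta(z)},\qquad z\in U.
\end{equation}
For a square matrix $B$ with diagonal blocks $B^{(1)}$ and $B^{(2)}$ of sizes $n$ and $N$, put
$$\Sigma(B)=\frac{\sigma^2}N\begin{pmatrix}\Tr (B^{(2)})\,I_n&0\\0&\Tr (B^{(1)})\,I_N\end{pmatrix}.$$

\begin{proposition}\label{dyson}
Let $s\in\I$ and let $\ell$ be its distance to $\R\setminus\I$. The Hermitian matrix $H(s)$ is invertible, and $G=H(s)^{-1}$ and $J=H'(s)$ have the following properties.
\begin{itemize}
\item[(i)] $G^{-1}+\Sigma(G)=sI+\D(A_N)$ and $J-\Sigma(GJG)=I$.
\item[(ii)] $\Vert G\Vert\leq1/\ell$ and $I\leq J\leq(1+\sigma^2/\ell^2)I$.
\item[(iii)] $\omega_N(s^2)$ is not an eigenvalue of $A_NA_N^*$, and $\ind(G)$ is the number of eigenvalues of $A_NA_N^*$ greater than $\omega_N(s^2)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $z\in U$, both $\Im\alpha$ and $\Im\beta$ are at least $\Im z$. So $\Im H:=(H-H^*)/2i\geq(\Im z)I$, and $H=H(z)$ is invertible. The diagonal blocks of $H^{-1}$ are $\beta(\alpha\beta-A_NA_N^*)^{-1}$ and $\alpha(\alpha\beta-A_N^*A_N)^{-1}$; call their traces $Nh_1$ and $Nh_2$. By (\ref{eqm}), $h_1=c_Nm$. Since $A_N^*A_N$ has the eigenvalues of $A_NA_N^*$ and $N-n$ more zeros,
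$$\beta h_2=\alpha h_1+1-c_N=\beta\Big(c_Nm+\frac{1-c_N}z\Big).$$
Therefore $\alpha=z-\sigma^2h_2$ and $\beta=z-\sigma^2h_1$, that is,
\begin{equation}\label{mde}
H(z)+\Sigma(H(z)^{-1})=zI+\D(A_N),\qquad z\in U.
\end{equation}
Taking the trace in $-\Im (H^{-1})=H^{-1}(\Im H)(H^{-1})^*$ gives
$$\Vert H(z)^{-1}\Vert^2\leq-N\,\Im(h_1+h_2)/\Im z .$$
The right-hand side stays bounded when $z=s+iy$ and $y\downarrow0$, because $h_1+h_2=2c_Nm+(1-c_N)/z$ is analytic near $s$ and real on $\I$. Thus $H(s)$ is invertible and (\ref{mde}) extends to $\I$. This identity and its derivative are (i).

The bounds on $J$ follow from $0\leq-m'(s)\leq\ell^{-2}$ and $s\geq\ell$. As $H'\geq I$ on $\I$, each ordered eigenvalue of $H$ increases on $\I$ at rate at least $1$. It is continuous and never vanishes there, so its modulus at $s$ is at least $\ell$. This proves (ii).

For (iii) we check that $\beta>0$ on $\I$ (compare \cite[Lemma 2.1]{DS2}). Suppose that $\Re\beta(z)=0$ for some $z\in U$. Then $\Re\alpha(z)\leq0$, so $\Re m(z)\leq0$ by (\ref{eqm}), and $\Re\beta(z)\geq\Re z>0$, a contradiction. Since $U$ is connected and $\Re\beta(x+i)>0$ for large $x$, we get $\Re\beta>0$ on $U$. Hence $\beta\geq0$ on the open interval $\I$, and $\beta>0$ there because $\beta'\geq1$. By the Schur complement formula, $H(s)$ is congruent to the direct sum of $(\omega_N(s^2)-A_NA_N^*)/\beta(s)$ and $\beta(s)I_N$, which gives (iii).
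\end{proof}

\subsection{Convergence of $\omega_N$ and strict monotonicity of $\omega$}\label{mono}

\begin{lemme}\label{omega}
The interval $]a-\delta;b+\delta[$ does not meet $\supp(\mu)$. On this interval, $\omega_N$ converges pointwise to $\omega$, and $\omega$ is strictly increasing.
\end{lemme}

\begin{proof}
Let $\mu'$ be the vague limit of a subsequence of $(\mu_N)$, and fix $z\in\C^+$. Along the subsequence, $g_{\mu_N}(z)\to g_{\mu'}(z)$. In equation (\ref{eq}) for $\mu_N$, both $(1-\sigma^2c_Ng_{\mu_N}(z))z$ and the whole denominator have imaginary part at least $\Im z$. So the integrands converge uniformly for $0\leq t\leq\sup_N\Vert A_N\Vert^2$, and $g_{\mu'}$ solves (\ref{eq}). The equation forces $\Im g_{\mu'}(z)<0$, and uniqueness gives $\mu'=\mu$. Thus $\mu_N\to\mu$ weakly, which with 7(i) proves the first two claims.

By Proposition \ref{dyson} (iii) and the positivity of $\beta$, we may let $z$ tend to a point of $\I$ in (\ref{eqm}). We obtain
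$$g_{\nu_N}(\omega_N(x))=\frac{g_{\mu_N}(x)}{1-\sigma^2c_Ng_{\mu_N}(x)},\qquad a-\delta<x<b+\delta .$$
A Stieltjes transform has a negative derivative at real points outside the support, so differentiation yields $\omega_N'>0$. Hence $\omega$ is nondecreasing. It is analytic on the connected set $\C\setminus\supp(\mu)$, and $\omega(iy)\sim iy$ as $y\to\infty$, so it is constant on no interval.
\end{proof}

\section{Exact separation}\label{exact}

\subsection{Preliminary results}

We quote two known results. The first is Freedman's inequality, in its matrix form.

\begin{lemme}[{\cite[Theorem 1.2]{T11}}]\label{freedman}
Let $(\mathcal F_k)$ be a filtration and let $(\zeta_k)$ be a finite sequence of Hermitian $q\times q$ random matrices such that $\zeta_k$ is $\mathcal F_{k+1}$-measurable and $\E(\zeta_k|\mathcal F_k)=0$. If $\Vert\zeta_k\Vert\leq R$ and $\Vert\sum_k\E(\zeta_k^2|\mathcal F_k)\Vert\leq V$ almost surely, then for $t>0$,
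$$\P\Big(\Big\Vert\sum_k\zeta_k\Big\Vert\geq t\Big)\leq2q\exp\Big(-\frac{t^2/2}{V+Rt/3}\Big).$$
\end{lemme}

The second is the classical bound on the largest eigenvalue of a sample covariance matrix, for entries which need not have the same law.

\begin{lemme}[{\cite[Appendix]{CSBD}}]\label{norm}
For any array satisfying conditions 1--3, and under condition 5, almost surely $\limsup_N\Vert X_N\Vert/\sqrt N\leq1+\sqrt c\leq2$.
\end{lemme}

It allows the usual reduction to bounded entries.

\begin{lemme}\label{trunc}
For each $0<\epsilon<1$ there is an array $(\hat X_{ij})$ of independent, standardized and uniformly bounded variables such that almost surely $\limsup_N\Vert X_N-\hat X_N\Vert/\sqrt N\leq2\epsilon$.
\end{lemme}

\begin{proof}
By condition 3, there is $R$ with $\E\big[|X_{ij}|^2\mathbf 1_{|X_{ij}|>R}\big]\leq\epsilon^2/4$ for all $i,j$. The centered version of $X_{ij}\mathbf 1_{|X_{ij}|\leq R}$ is within $\epsilon/2$ of $X_{ij}$ in $L^2$. Divide it by its standard deviation to get $\hat X_{ij}$. Then $|\hat X_{ij}|\leq4R$, and $Y_{ij}=(X_{ij}-\hat X_{ij})/\epsilon$ is centered with variance at most $1$. On a larger probability space, let $Z_{ij}=\pm(1-\E|Y_{ij}|^2)^{1/2}$, with independent fair signs which are independent of $(X_{ij})$. Each of the arrays $Y+Z$ and $Y-Z$ satisfies condition 1. Their entries are bounded by $1+(|X_{ij}|+4R)/\epsilon$, so they inherit condition 2, and also condition 3, which amounts to the uniform integrability of the squares. Apply Lemma \ref{norm} to both arrays and take the half sum.
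\end{proof}

Next we cut a random matrix into pieces. Let $C\geq1$, and let $W$ be a $d\times d$ Hermitian random matrix such that
\begin{equation}\label{hypW}
\mbox{the $W_{ij}$, $i\leq j$, are independent and centered, and }|W_{ij}|\leq C/\sqrt d .
\end{equation}
The linear map $S(B)=\E(WBW)$ preserves the order of Hermitian matrices, and by independence
\begin{equation}\label{entries}
S(B)_{ii}=\sum_j\E|W_{ij}|^2B_{jj},\qquad S(B)_{ij}=\E(W_{ij}^2)B_{ji}\quad(i\neq j).
\end{equation}
Let $L=\lceil d^{9/10}\rceil$. For $0\leq k<L$, let $W_k$ be obtained from $W$ by keeping the entries with $i+j\equiv k \pmod L$ and replacing the others by $0$. Define the linear map $S_k$ by $S_k(B)=\E(W_kBW_k)$ for deterministic $B$. The $W_k$ are independent and Hermitian, $\sum_kW_k=W$ and $\sum_kS_k=S$.

\begin{lemme}\label{pieces}
Let $u,v\in\C^d$, $t\geq0$, and let $B$ be a Hermitian matrix with $B_{ii}\leq t$ for all $i$. Then
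\begin{gather}
\Vert W_k\Vert\leq2Cd^{-2/5},\qquad\E|v^*W_ku|^2\leq\frac{2C^2}d\Vert u\Vert^2\Vert v\Vert^2,\label{small}\\
S_k(B)\leq\frac{2C^2}L\big(t+d^{-1/20}\Vert B\Vert\big)I.\label{Sk}
\end{gather}
\end{lemme}

\begin{proof}
At most $2d/L$ positions are kept in each row, and the norm of a Hermitian matrix is at most its largest absolute row sum. This gives the first bound. The second follows by adding the variances of the independent terms. For (\ref{Sk}), apply (\ref{entries}) to $W_k$. The diagonal entries of $S_k(B)$ are at most $2C^2t/L$. By the Cauchy--Schwarz inequality, the absolute row sums of its off-diagonal part are at most $\frac{C^2}d\sqrt{2d/L}\,\Vert B\Vert\leq\frac{2C^2}Ld^{-1/20}\Vert B\Vert$.
\end{proof}

\subsection{A martingale which preserves the index}

The following proposition is the core of the proof.

\begin{proposition}\label{key}
For all $C\geq1$ and $0<\epsilon<1$, the following holds when $d\geq d_0(C,\epsilon)$. Let $W$ satisfy (\ref{hypW}). Let $G$ and $J$ be deterministic Hermitian $d\times d$ matrices such that $G$ is invertible and
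$$\Vert G\Vert\leq C,\qquad0\leq J\leq CI,\qquad J-S(GJG)\geq\tfrac12I.$$
Then, with probability at least $1-d^{-2}$, there is an invertible Hermitian matrix $\hat H$ with
$$\ind(\hat H)=\ind(G)\quad\mbox{and}\quad\Vert G^{-1}+W+S(G)-\hat H\Vert\leq\epsilon.$$
\end{proposition}

\begin{proof}
Throughout, $d$ is large, and the bounds $O(\cdot)$ and $o(\cdot)$ are deterministic and depend only on $C$ and $\epsilon$. Starting from $G_0=G$ and $J_0=J$, define
$$G_{k+1}=G_k-G_kW_kG_k,\qquad J_{k+1}=J_k-S_k(GJG)-\frac1{4L}I,\qquad Q_k=G_kJ_kG_k .$$
The matrices $J_k$ are deterministic, and by assumption
$$CI\geq J_0\geq J_1\geq\cdots\geq J_L\geq\tfrac14I.$$
They are chosen to make $Q_k$ a supermartingale, which will control the diagonal of $G_k^2$. Write $\E_k$ for the conditional expectation given $W_0,\ldots,W_{k-1}$, and put $\eta=\epsilon/(16C^2)$. Let $T$ be the first $k\leq L$ at which one of the inequalities
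\begin{equation}\label{stop}
\Vert G_k\Vert\leq d^{1/100},\qquad\max_i\,(Q_k-Q_0)_{ii}\leq\eta
\end{equation}
fails, with $T=L$ if there is no such $k$.

On the event $\{k<T\}$, the matrices $G_k^2$ and $Q_k-Q_0$ have norm $O(d^{1/50})$, and $(G_k^2)_{ii}\leq4(Q_k)_{ii}=O(1)$. We apply (\ref{Sk}) to both of them. For the second it gives $S_k(Q_k-Q_0)\leq\frac1{4L}I$, because $2C^2\eta<1/8$. Using also (\ref{small}), we have on $\{k<T\}$
\begin{equation}\label{before}
\Vert G_kW_k\Vert=O(d^{-1/3}),\qquad S_k(G_k^2)\leq O(1/L)\,I,\qquad S_k(Q_k)\leq J_k-J_{k+1}.
\end{equation}

\medskip\noindent\emph{Step 1: the norm of $G_T$.}
Let $p=400$ and $\Delta=G_kW_kG_k$. On $\{k<T\}$, expand $\Tr G_{k+1}^p=\Tr(G_k-\Delta)^p$ into $2^p$ words. The words with one factor $\Delta$ have conditional mean zero. A word with two factors $\Delta$ has trace $\Tr(G_k^r\Delta G_k^{p-2-r}\Delta)$ for some $0\leq r\leq p-2$. In an orthonormal eigenbasis of $G_k$, with eigenvalues $\gamma_i$, the weighted arithmetic-geometric mean inequality shows that this trace is
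\begin{equation}\label{trace}
\sum_{i,j}\gamma_i^r\gamma_j^{p-2-r}|\Delta_{ij}|^2\leq\sum_{i,j}\gamma_i^{p-2}|\Delta_{ij}|^2=\Tr(G_k^pW_kG_k^2W_k).
\end{equation}
Its conditional mean is thus at most $\Tr(G_k^pS_k(G_k^2))\leq O(1/L)\Tr G_k^p$. Finally, the Schatten norms satisfy $\Vert\Delta\Vert_p\leq\Vert G_kW_k\Vert\,\Vert G_k\Vert_p$. By H\"older's inequality, a word with $q\geq3$ factors $\Delta$ contributes at most $\Vert G_kW_k\Vert^q\Tr G_k^p=O(1/d)\Tr G_k^p$ in modulus. Altogether,
$$\E_k\Tr G_{k+1}^p\leq(1+O(1/L))\Tr G_k^p\qquad\mbox{on }\{k<T\}.$$
Iterating this $L$ times for the stopped process gives $\E\Tr G_T^p=O(\Tr G^p)=O(d)$. By Markov's inequality,
\begin{equation}\label{normGT}
\P\big(\Vert G_T\Vert>d^{1/100}\big)=O(d^{-3}).
\end{equation}

\medskip\noindent\emph{Step 2: the process is not stopped before time $L$.}
Let $(\xi_k)$ be any one of the following $2d+1$ sequences, where $e_i$ is a vector of the canonical basis, $u=G_ke_i$ and $v=G_kJ_{k+1}u$:
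\begin{itemize}
\item[(a)] $\xi_k=(Q_{k+1}-G_kJ_{k+1}G_k)_{ii}=-2\Re(v^*W_ku)+\Vert J_{k+1}^{1/2}G_kW_ku\Vert^2$;
\item[(b)] $\xi_k=(G_{k+1}-G_k)_{ii}=-u^*W_ku$;
\item[(c)] $\xi_k=W_kG_kW_k$.
\end{itemize}
On $\{k<T\}$ we have $\Vert u\Vert\leq d^{1/100}$ and $\Vert v\Vert\leq Cd^{1/50}$. By (\ref{small}), the terms linear in $W_k$ are $O(d^{-1/3})$ and have conditional second moment $O(d^{-1+3/50})$, while the terms quadratic in $W_k$ are $O(d^{-1/2})$. So Lemma \ref{freedman} applies to each partial sum of the $\zeta_k=\mathbf 1_{k<T}(\xi_k-\E_k\xi_k)$, with
$$R=O(d^{-1/3}),\qquad V=O(Ld^{-1+3/50})=O(d^{-1/25}),\qquad t=\eta.$$
By a union bound and (\ref{normGT}), there is an event of probability at least $1-d^{-2}$ on which $\Vert G_T\Vert\leq d^{1/100}$ and, for all these sequences,
\begin{equation}\label{conc}
\max_{l\leq T}\Big\Vert\sum_{k<l}(\xi_k-\E_k\xi_k)\Big\Vert\leq\eta .
\end{equation}
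We work on this event from now on. For $k<T$, the inequality $J_{k+1}\leq J_k$ and (\ref{before}) give
$$\E_kQ_{k+1}=G_k\big(J_{k+1}+S_k(G_kJ_{k+1}G_k)\big)G_k\leq G_k\big(J_{k+1}+S_k(Q_k)\big)G_k\leq Q_k .$$
Hence, by (\ref{conc}) for the sequences (a),
$$(Q_T-Q_0)_{ii}\leq\sum_{k<T}(Q_{k+1}-\E_kQ_{k+1})_{ii}\leq\eta .$$
Both inequalities (\ref{stop}) therefore hold at time $T$, and so $T=L$.

\medskip\noindent\emph{Step 3: inversion.}
Let $k<L$ and suppose that $G_k$ is invertible. Since $\Vert G_kW_k\Vert\leq1/2$, the matrices $(I-tG_kW_k)G_k$, $0\leq t\leq1$, form a path of invertible Hermitian matrices from $G_k$ to $G_{k+1}$. By induction, every $G_k$ is invertible and has the same index as $G$. Moreover,
$$G_{k+1}^{-1}=G_k^{-1}(I-G_kW_k)^{-1}=G_k^{-1}+W_k+W_kG_kW_k+W_k(G_kW_k)^2(I-G_kW_k)^{-1},$$
and the last term has norm $O(1/d)$. Summing over $k$, we find
$$G_L^{-1}-G^{-1}-W-S(G)=\sum_{k<L}\big(W_kG_kW_k-S_k(G_k)\big)+\sum_{k<L}S_k(G_k-G)+O(L/d).$$
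The first sum has norm at most $\eta$, by (\ref{conc}) for the sequence (c). For the sequences (b), (\ref{conc}) says that $|(G_k-G)_{ii}|\leq\eta$. Applying (\ref{Sk}) to $\pm(G_k-G)$, we see that the second sum has norm at most $2C^2\eta+o(1)$. As $\eta+2C^2\eta<\epsilon$, the matrix $\hat H=G_L^{-1}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{sep}}

Choose $s_1,s_2\in\I$ with $s_1<\sqrt a$ and $s_2>\sqrt b$. By Lemma \ref{omega}, $\omega([a;b])=[\omega(a);\omega(b)]$ and, for all large $N$,
$$\omega_N(s_1^2)<\omega(a)\leq\omega(b)<\omega_N(s_2^2).$$
By Proposition \ref{dyson} (iii) and the intermediate value theorem, $A_NA_N^*$ has no eigenvalue in $[\omega_N(s_1^2);\omega_N(s_2^2)]$. This proves the first assertion. It also shows that the matrix $G$ of Proposition \ref{dyson} has index $i_N$ for both $s=s_1$ and $s=s_2$.

Take $0<\epsilon<1$ such that $\epsilon'=(2+3\sigma)\epsilon$ is smaller than $\sqrt a-s_1$ and $s_2-\sqrt b$. Let $(\hat X_{ij})$ be given by Lemma \ref{trunc}, and set $d=n+N\leq2N$ and $W=\D(\sigma\hat X_N/\sqrt N)$. By (\ref{entries}), $S(B)-\Sigma(B)$ has zero diagonal, and its $(i,j)$ entry has modulus at most $\sigma^2|B_{ji}|/N$. Comparing Hilbert--Schmidt norms, we get
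\begin{equation}\label{SSigma}
\Vert S(B)-\Sigma(B)\Vert\leq\sigma^2\sqrt{2/N}\,\Vert B\Vert .
\end{equation}
Let $s\in\{s_1,s_2\}$. By (\ref{SSigma}) and Proposition \ref{dyson} (i) and (ii), the matrices $W$, $G$ and $J$ satisfy the hypotheses of Proposition \ref{key} for all large $N$, with a constant $C$ independent of $N$, and
$$\Vert G^{-1}+S(G)-sI-\D(A_N)\Vert\longrightarrow0 .$$
We now combine Proposition \ref{key}, the Borel--Cantelli lemma and Lemma \ref{trunc}. Almost surely, for all large $N$, the matrix
$$sI+\D\Big(\sigma\frac{X_N}{\sqrt N}+A_N\Big)$$
is within $\epsilon'$ in norm of an invertible Hermitian matrix of index $i_N$. For $1\leq i\leq n$, its $i$-th smallest eigenvalue is $s-\sqrt{\lambda_i(M_N)}$. Weyl's inequality therefore gives
$$s_2-\sqrt{\lambda_{i_N}(M_N)}<\epsilon'\quad\mbox{if }i_N\geq1,\qquad s_1-\sqrt{\lambda_{i_N+1}(M_N)}>-\epsilon'\quad\mbox{if }i_N<n .$$
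By the choice of $\epsilon'$, these imply $\lambda_{i_N}(M_N)>b$ and $\lambda_{i_N+1}(M_N)<a$. When $i_N=0$ or $i_N=n$, the missing inequality holds by convention. \hfill$\Box$

\end{document}
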